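# Word resampling for document clustering: how many words are needed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the dictionary can be reduced when $n$ documents are to be divided into $k$ clusters with small information bottleneck loss. Up to logarithmic factors, $\min\{n,\,k\,n^{1/\alpha}\}$ reweighted words are necessary and sufficient to come within a factor $\alpha$ of the best clustering on the full dictionary. An unsupervised resampling of the words attains this bound, and no other selection rule does substantially better in the worst case. With nearly linearly many words in $n$, the same scheme preserves the loss of every cluster of every clustering tree up to a factor $1\pm\varepsilon$. The bounds do not depend on the size of the dictionary and assume no model for the documents.

## I. Introduction

A collection of texts typically uses thousands of different words, and most of them say little about the topics. It is therefore common to discard words before clustering. When no labels are available, the choice has to be made from the word counts alone.

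Volk and Stepanov [1] proposed two resampling schemes for this task. Word set resampling (WSR) clusters the documents on random subsets of the dictionary. Document set resampling (DSR) follows the entropies of the words in small random sets of documents, and passes the selected words to the agglomerative information bottleneck algorithm (AIB) [2]. Both schemes improved the clustering of Reuters news, DSR with about 350 words. The evidence was experimental, and it left open how many words are needed in general and how much can be lost by dropping the others.

Later methods optimize feature weights together with the clusters, for $k$-means [3] and recently for the information bottleneck [4]. The worst-case theory concerns $k$-means. After the work of Boutsidis, Mahoney and Drineas [5], Cohen et al. [6] showed that $O(k/\varepsilon^2)$ reweighted features give a $(1+\varepsilon)$-approximation. For the information loss, one can combine this with the comparison of Kullback–Leibler and Hellinger clustering by Chaudhuri and McGregor [7]. That gives $O(k)$ words, but only a factor $O(\log n)$. We know of no better guarantee with fewer words than documents.

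This work has three aims. The first is a resampling method that reaches any prescribed factor $\alpha>1$ with about $k\,n^{1/\alpha}$ words. The second is to preserve the whole clustering tree, since categories may appear at different resolutions [1]. The third is to show that the number of words is optimal up to logarithms. All results are proved, and we report no experiments.

## II. Clustering by information loss

Let $X$ be a set of $n\ge2$ equally weighted documents, and let $a_{xw}\ge 0$ be the relative frequency of word $w$ in document $x$. Put
$$D(a,b)=a\log(a/b)-a+b .$$
For a cluster $S\subset X$ with mean frequencies $\mu_w(S)$, the loss on word $w$ is
$$L_w(S)=\sum_{x\in S}a_{xw}\log\frac{a_{xw}}{\mu_w(S)}=\sum_{x\in S}D\big(a_{xw},\mu_w(S)\big).$$
For every $m>0$,
$$\sum_{x\in S}D(a_{xw},m)=L_w(S)+|S|\,D\big(\mu_w(S),m\big).\tag{1}$$

Dropping the index $w$ means summing over the words. A partition $\mathcal C$ as argument means summing over its clusters. Thus $L(\mathcal C)/n=I(X;W)-I(\mathcal C;W)$ is the lost information about the words, which AIB minimizes greedily. A *$k$-partition* has at most $k\le n$ clusters, and $L^*$ is the least loss of a $k$-partition.

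We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$. The letters $C$ and $c$ denote large and small absolute constants. Logarithms are natural, and $\log_+=\max(\log,0)$.

We also need the $k$-means cost of the square roots $f_{xw}=\sqrt{a_{xw}}$:
$$V_w(S)=\frac1{2|S|}\sum_{x,y\in S}(f_{xw}-f_{yw})^2,\qquad d_{xy}=\sum_w(f_{xw}-f_{yw})^2 .$$
The standard comparison of the two divergences is
$$(\sqrt a-\sqrt b)^2\le D(a,b)\lesssim\big(1+\log_+(a/b)\big)(\sqrt a-\sqrt b)^2 .\tag{2}$$
We have $a_{xw}\le|S|\mu_w(S)$ for $x\in S$. Moreover, $\sum_{x\in S}(f_{xw}-\sqrt{\mu_w(S)})^2$ lies between $V_w(S)$ and $4V_w(S)$, by the triangle inequality. Hence
$$V_w(S)\le L_w(S)\lesssim\log(e|S|)\,V_w(S).\tag{3}$$
Neither (1) nor (3) requires normalized rows.

## III. Feature selection: finding enough words

A *selection* is a set of words with positive weights. Its loss $\hat L$ is the weighted sum of the $L_w$, that is, the loss of the rescaled columns. Let $r^*(n,k,\alpha)$ be the least $r$ with the following property: every corpus of $n$ documents has a selection of at most $r$ words, all of whose optimal $k$-partitions satisfy $L(\mathcal C)\le\alpha L^*$.

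**Theorem 1.** For $2\le k\le n/2$ and $\alpha\ge1+1/\log n$,
$$\frac{\min\{n,\,k\,n^{1/\alpha}\}}{\log n}\;\lesssim\; r^*(n,k,\alpha)\;\lesssim\;\min\{n,\,k\,n^{1/\alpha}\}\,\log^5 n .$$

We prove the upper bound in this section and the lower bound in Section IV.

### A. Weighted word resampling (WWR)

Let $F=(f_{xw})$, and let $\Pi$ project onto its leading $\min(k,\operatorname{rank}F)$ right singular vectors. Write
$$F\Pi=(b_{xw}),\qquad t_{xw}=f_{xw}-b_{xw},\qquad \tau=\sum_{x,w}t_{xw}^2,\qquad \ell_w=\Pi_{ww}.$$
Draw $r$ words $w_1,\dots,w_r$ independently with probabilities
$$p_w=\frac{\ell_w}{2\operatorname{tr}\Pi}+\frac{\sum_xt_{xw}^2}{2\tau},$$
or $p_w=\ell_w/\operatorname{tr}\Pi$ if $\tau=0$. Give the $i$-th draw the weight $1/(rp_{w_i})$. Only words that never occur have $p_w=0$, and we ignore them.

These are the probabilities of Cohen et al. [6], applied to the square roots of the frequencies. What is new is their analysis for the information loss.

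**Theorem 2.** Let $0<\varepsilon<1/2$, $\alpha>1$ and $6n^{1/\alpha}\le n$. Suppose
$$r\ge C\varepsilon^{-2}k\,n^{1/\alpha}\log^3n .$$
Then, with probability at least $0.9$, the following holds for all $\gamma\ge1$. Every $k$-partition $\mathcal C$ whose loss $\hat L$ is within a factor $\gamma$ of the minimum satisfies $L(\mathcal C)\le(1+\varepsilon)\gamma\alpha L^*$.

**Theorem 3.** Let $0<\varepsilon<1/2$, and run WWR with $k=n$ and $r\ge C\varepsilon^{-2}n\log^3(n/\varepsilon)$. With probability at least $0.9$,
$$|\hat L(S)-L(S)|\le\varepsilon L(S)\qquad\text{for all nonempty }S\subset X .$$

To obtain the upper bound of Theorem 1, take $\varepsilon=1/(3\log n)$. Theorem 3 gives $r^*\lesssim n\log^5n$, since $(1+\varepsilon)/(1-\varepsilon)\le\alpha$. Next put $\alpha'=\alpha/(1+\varepsilon)$, so that $n^{1/\alpha'}\lesssim n^{1/\alpha}$. If $6n^{1/\alpha'}\le n$, Theorem 2 with $\alpha'$ gives $r^*\lesssim kn^{1/\alpha}\log^5n$. Otherwise $n\lesssim n^{1/\alpha}$, and the first bound suffices.

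A hat will denote a quantity computed from the rescaled columns. Thus $\hat a_{xi}=a_{xw_i}/(rp_{w_i})$, while $\hat f_{xi},\hat b_{xi},\hat t_{xi}$ carry the factor $(rp_{w_i})^{-1/2}$. For any quantity $Q_w$ that scales like $a_{xw}$, the sum $\hat Q=\sum_iQ_{w_i}/(rp_{w_i})$ has mean $Q$.

Since $\Pi$ is a projection,
$$(b_{xw}-b_{yw})^2\le\ell_wd_{xy},\qquad\sum_w(b_{xw}-b_{yw})^2\le d_{xy}.\tag{4}$$
Consequently every draw satisfies
$$\sum_x\hat t_{xi}^2\le\frac{2\tau}r,\qquad(\hat b_{xi}-\hat b_{yi})^2\le\frac{2k}r\,d_{xy}.\tag{5}$$
Replacing the rows of $F$ by their cluster means gives a matrix of rank at most $k$. Hence
$$\tau\le V(\mathcal C)\quad\text{for every $k$-partition }\mathcal C.\tag{6}$$

### B. The loss of document subsamples

A small selection cannot preserve $L$ itself, because a word that occurs only once contributes in proportion to $\log|S|$. We therefore borrow an idea from DSR and measure entropies on document subsamples. Here the subsamples enter only the proof.

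Fix an integer $R\ge2$ and put $\lambda=\log R$. For $z\in\mathbb R^R$ let
$$H(z)=\sum_{j=1}^Rz_j^2\log\frac{Rz_j^2}{\|z\|^2},\qquad H(0)=0 .$$
This is the loss of $R$ documents with frequencies $z_j^2$. By (3), for every real $u$,
$$0\le H(z)\lesssim\lambda\sum_j(z_j-u)^2 .\tag{7}$$
With $y_1,\dots,y_R$ independent and uniform in $S$, define
$$L^R_w(S)=\frac{|S|}R\,\mathbb E\,H(f_{y_1w},\dots,f_{y_Rw}).$$

**Lemma 4.** We have $\tfrac12V_w(S)\le L_w^R(S)\le L_w(S)$. If $6n^{1/\alpha}\le R\le n$, then also $L_w(S)\le\alpha L_w^R(S)$.

Bristiel and Caputo [8] proved the sharp form of the last inequality for sampling without replacement. We give a short proof of the version needed here.

*Proof.* By (3), $\mathbb EH\ge(R-1)V_w(S)/|S|$, which gives the first inequality. The second is Jensen's inequality for $a\log a$, applied to the mean of the subsample.

For the third, let $\mu=\mu_w(S)>0$. We use the symmetry of $H$, condition on $y_1=x$ and apply the convexity of $-\log$. This gives
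$$L^R_w(S)\ge\sum_{x\in S}a_{xw}\log\frac{a_{xw}}{\mu+(a_{xw}-\mu)/R}=\mu\sum_{x\in S}\psi_R(a_{xw}/\mu),$$
where
$$\psi_R(\rho)=\rho\log\frac{\rho}{1+(\rho-1)/R}-\Big(1-\frac1R\Big)(\rho-1).$$
The linear term sums to zero. Likewise $L_w(S)=\mu\sum_x\psi(a_{xw}/\mu)$ with $\psi(\rho)=D(\rho,1)$.

Both $\psi_R$ and $\psi$ vanish at $1$ together with their first derivatives, and
$$\kappa(u):=\frac{\psi_R''(u)}{\psi''(u)}=\Big(\frac{R-1}{R-1+u}\Big)^2\tag{8}$$
is decreasing. So $\psi_R(\rho)/\psi(\rho)$ is an average of $\kappa(u)$ between $1$ and $\rho$, with weight $|\rho-u|/u$. For $\rho<1$ it is at least $\kappa(1)$. For $\rho>1$ it is at most $\kappa(1)$ and decreases with $\rho$, because $(\rho'-u)/(\rho-u)$ increases in $u$ when $\rho'>\rho$.

On $[0,n]$ the ratio is therefore smallest at $\rho=n$. There $\psi(n)\le n\log n$, while $\psi_R(n)\ge n\log(R/2e)\ge(n\log n)/\alpha$. ∎

### C. Resampling preserves the subsample loss

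The main step is the following statement.

**Proposition 5.** Let $R\ge2$, $0<\varepsilon<1/2$ and $r\ge C\varepsilon^{-2}kR\lambda^2\log n$. With probability at least $0.97$, every $k$-partition satisfies
$$|\hat L^R(\mathcal C)-L^R(\mathcal C)|\le\varepsilon L^R(\mathcal C).$$

*Proof.* Put $\eta=c\varepsilon$. We split the loss into three terms and treat them in turn.

**The decomposition.** For reals $f,b$ and $z\in\mathbb R^{R-1}$, let $\mathbf 1=(1,\dots,1)$ and
$$h(f,b)=H(f,b\mathbf 1),\qquad g(f,b;z)=H(f,z)-H(b,z)-h(f,b).$$
Since $H(b,b\mathbf 1)=0$,
$$g=\int_b^f\big[\partial_1H(u,z)-\partial_1H(u,b\mathbf 1)\big]\,du,\qquad\partial_1H(u,z)=2u\log\frac{Ru^2}{u^2+\|z\|^2}.$$

We need two bounds on $\partial_1H$. First, its gradient in $z$ has norm $4|u|\|z\|/(u^2+\|z\|^2)\le2$. Second, let $A^2=(u^2+\|z\|^2)/R$ and $\zeta=|u|/A\le\sqrt R$. From $|\zeta\log\zeta|\le(1+\log_+\zeta)|\zeta-1|$ we get
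$$|\partial_1H(u,z)|\lesssim\lambda\big||u|-A\big|\le\lambda\|z-u\mathbf 1\|/\sqrt R .$$
With $t=f-b$ and $\delta=\|z-b\mathbf 1\|$, these two bounds and (7) give
$$|g|\le2|t|\delta,\qquad|g|\lesssim\lambda|t|\big(|t|+\delta/\sqrt R\big),\qquad0\le h\lesssim\lambda t^2 .\tag{9}$$

A *context* $\theta$ consists of an index $j\in\{1,\dots,R\}$ and documents $y_1,\dots,y_{R-1}$. It defines
$$z_w=(f_{y_1w},\dots,f_{y_{j-1}w},b_{y_jw},\dots,b_{y_{R-1}w}),\qquad g_{xw}(\theta)=g(f_{xw},b_{xw};z_w).$$
In the definition of $L^R_w$, we change the arguments of $H$ from $b$ to $f$ one at a time. As $H$ is symmetric, the result is
$$L_w^R(S)=\sum_{x\in S}h(f_{xw},b_{xw})+\frac{|S|}R\,\mathbb E\,H(b_{y_1w},\dots,b_{y_Rw})+\mathbb E_\theta\sum_{x\in S}g_{xw}(\theta).\tag{10}$$
Here $j$ is uniform, and the documents of $\theta$ are independent and uniform in $S$. If $\tau=0$, the first and third terms vanish, so in treating them we assume $\tau>0$.

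**The first term.** Summed over the clusters, it does not depend on $\mathcal C$. By (5) and (9), each draw contributes between $0$ and $C\lambda\tau/r$. Hoeffding's inequality bounds the sampling error by $\eta\tau$ with probability $0.99$.

**The second term.** Fix $y_1,\dots,y_R$ and let $\Delta=\sum_jd_{y_jy_1}$. By (4), (5) and (7), each draw contributes between $0$ and $C\lambda k\Delta/r$ to the estimate of $\sum_wH(b_{y_1w},\dots,b_{y_Rw})$, and this sum is at most $C\lambda\Delta$. By Bernstein's inequality, the error exceeds $\eta\Delta$ with probability at most $2\exp(-c\eta^2r/(\lambda^2k))$.

With probability $0.99$ this happens for none of the $n^R$ tuples. Since $\mathbb E\Delta\le2RV(S)/|S|$, the error for a cluster $S$ is then at most $2\eta V(S)$.

**The third term.** Fix a context and write $y=y_1$. Put
$$\nu_w=\|z_w-b_{yw}\mathbf 1\|^2/R,\qquad q_{xw}=t_{xw}^2+(b_{xw}-b_{yw})^2+\nu_w .$$
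By (9),
$$|g_{xw}|\lesssim\lambda|t_{xw}|\sqrt{q_{xw}},\qquad g_{xw}^2\lesssim R\,t_{xw}^2\big[\nu_w+(b_{xw}-b_{yw})^2\big].\tag{11}$$
For a fixed choice of sign, consider
$$Z=\max_{S\subset X}\sum_{x\in S}\big[\pm(\hat g_x-g_x)-\eta(q_x+\hat q_x+2d_{xy})\big].$$
We shall show that, with probability $0.99$, $Z\le\eta\tau/k$ for all contexts and both signs.

We symmetrize while keeping the negative offset, as in [9]. Let $\beta>0$. By Jensen's inequality, $\mathbb Ee^{\beta Z}$ does not decrease when $g_x,q_x$ are replaced by their estimates from a second, independent sample. Exchanging the $i$-th draws of the two samples reverses the sign of the $i$-th difference and leaves the offset unchanged. We may thus insert independent random signs $\sigma_i$.

Splitting the maximum between the two samples and applying Cauchy–Schwarz gives
$$\mathbb Ee^{\beta Z}\le\mathbb E\exp\Big(2\beta\max_S\sum_{x\in S}\Big[\sum_i\sigma_i\hat g_{xi}-\eta P_x\Big]\Big),\qquad P_x=\hat q_x+d_{xy}.$$
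By Jensen's inequality again, we may replace $\sigma_i$ by $\sqrt{\pi/2}\,\xi_i$, where $\xi$ is a standard Gaussian vector. Write $P(S)=\sum_{x\in S}P_x$ and $v_S=\sqrt{2\pi}\,\big(\sum_{x\in S}\hat g_{xi}\big)_{i\le r}$. Then
$$\mathbb Ee^{\beta Z}\le\mathbb E\exp\Big(\beta\max_S\big[\langle\xi,v_S\rangle-2\eta P(S)\big]\Big).\tag{12}$$

We now condition on the sampled words. The dual form of Talagrand's transport inequality [10] states that
$$\mathbb E\exp\inf_{u}\big[\phi(u)+\tfrac12\|\xi-u\|^2\big]\le\exp\mathbb E\phi(\xi)$$
for Lipschitz functions $\phi$. Taking for $\phi$ a maximum of affine functions gives, for any finite family of vectors $u_S$ and reals $c_S$,
$$\mathbb E\exp\max_S\big[\langle\xi,u_S\rangle-\tfrac12\|u_S\|^2+c_S\big]\le\exp\mathbb E\max_S\big[\langle\xi,u_S\rangle+c_S\big].\tag{13}$$
The case $c_S=0$ is Vitale's inequality [11].

The first bound in (11), Cauchy–Schwarz and (5) give
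$$\|v_S\|^2\lesssim\lambda^2\sum_i\Big(\sum_x\hat t_{xi}^2\Big)\Big(\sum_{x\in S}\hat q_{xi}\Big)\lesssim\frac{\lambda^2\tau}rP(S).$$
Choose $\beta=c\eta r/(\lambda^2\tau)$, so that $\tfrac12\beta\|v_S\|^2\le\eta P(S)$. Apply (13) with $u_S=\beta v_S$ and $c_S=-\beta\eta P(S)$. The conditional expectation in (12) is then at most
$$\exp\Big(\beta\sum_x\mathbb E(N_x-\eta P_x)_+\Big),\qquad N_x=\sqrt{2\pi}\sum_i\xi_i\hat g_{xi}.\tag{14}$$

Let $T_x=\sum_i\hat t_{xi}^2$, so that $\sum_xT_x\le2\tau$. By the second bound in (11) and by (5), $N_x$ is distributed as a sum $N'_x+N''_x$ of centred Gaussians with
$$\operatorname{Var}N_x'\lesssim R\sum_i\hat t_{xi}^2\hat\nu_i,\qquad\operatorname{Var}N_x''\lesssim\frac{Rk}r\,d_{xy}T_x .$$
A centred Gaussian $N$ of variance $A>0$ satisfies $\mathbb E(N-u)_+\le(A/u)e^{-u^2/2A}$ for $u>0$. We apply this to both parts with $u=\eta P_x/2$, omitting parts of zero variance.

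For the first part we use $P_x\ge\sum_i\hat\nu_i$ and (5):
$$\sum_x\mathbb E\big(N_x'-\tfrac12\eta P_x\big)_+\lesssim\frac R\eta\,\frac{\sum_i\hat\nu_i\sum_x\hat t_{xi}^2}{\sum_i\hat\nu_i}\lesssim\frac{R\tau}{\eta r}.$$
For the second we use $P_x\ge T_x+d_{xy}$, which implies $P_x^2\ge4T_xd_{xy}$:
$$\sum_x\mathbb E\big(N_x''-\tfrac12\eta P_x\big)_+\lesssim\frac{Rk}{\eta r}\,e^{-c\eta^2r/(Rk)}\sum_xT_x\lesssim\frac{R\tau}{\eta r}.$$
In the last step the exponential is at most $1/k$, by the choice of $r$.

These bounds hold for every sample, so $\log\mathbb Ee^{\beta Z}\lesssim\beta R\tau/(\eta r)$. There are $Rn^{R-1}$ contexts. By Markov's inequality and a union bound, with probability $0.99$ all contexts and both signs satisfy
$$Z\lesssim\frac{R\tau}{\eta r}+\frac{R\log n}\beta\lesssim\frac{R\lambda^2\tau\log n}{\eta r}.$$
For our choice of $r$ this gives $Z\le\eta\tau/k$, as claimed.

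**Summation.** For each cluster $S$, we average this bound over the contexts drawn from $S$. Each difference appearing in $q_{xw}$ equals a difference of two entries of $F$, up to at most two residuals $t$. Therefore
$$\mathbb E_\theta\sum_{x\in S}q_{xw}\lesssim V_w(S)+\sum_{x\in S}t_{xw}^2,$$
and the same holds for the rescaled columns. Also $\mathbb E_\theta\sum_{x\in S}d_{xy}=2V(S)$.

Adding the three errors over at most $k$ clusters, and using (5), (6) and Lemma 4, we obtain
$$|\hat L^R(\mathcal C)-L^R(\mathcal C)|\lesssim\eta\big(V(\mathcal C)+\hat V(\mathcal C)+\tau\big)\lesssim\eta\big(L^R(\mathcal C)+\hat L^R(\mathcal C)\big).$$
Since $\eta=c\varepsilon$, the proposition follows. ∎

*Proof of Theorem 2.* Take $R=\lceil6n^{1/\alpha}\rceil$, and fix an optimal $k$-partition $\mathcal C^*$ for the full dictionary. By (4) and (6),
$$V_w(\mathcal C^*)\le2\ell_wV(\mathcal C^*)+2\sum_xt_{xw}^2\lesssim kp_wV(\mathcal C^*).$$
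By (3), each draw therefore contributes at most $C(k\log n)L^*/r$ to $\hat L(\mathcal C^*)$. The Chernoff bound gives $\hat L(\mathcal C^*)\le(1+\varepsilon)L^*$ with probability $0.99$.

For $\mathcal C$ as in the theorem, Lemma 4 and Proposition 5 now give
$$L(\mathcal C)\le\alpha L^R(\mathcal C)\le\frac{\alpha\hat L^R(\mathcal C)}{1-\varepsilon}\le\frac{\alpha\hat L(\mathcal C)}{1-\varepsilon}\le\frac{\alpha\gamma\hat L(\mathcal C^*)}{1-\varepsilon}\le\frac{1+\varepsilon}{1-\varepsilon}\,\alpha\gamma L^* .$$
It remains to rescale $\varepsilon$. ∎

The proof also shows when far fewer words suffice. Suppose that, for instance after smoothing, the frequencies of each word in any two documents differ by a factor of at most $\Lambda$. With $R=1+\lceil2\Lambda/\varepsilon\rceil$, (8) gives $L^R\ge\kappa(\Lambda)L\ge(1-\varepsilon)L$. The factor $(1+\varepsilon)\gamma$ is then reached with $O(k\Lambda\varepsilon^{-3}\log^2(\Lambda/\varepsilon)\log n)$ words.

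### D. Preserving the whole tree

Samples of nearly linear size are known to preserve sums of norms and losses of generalized linear models [12]. The loss of a cluster is not directly of either form. We use (1) to split it into a sum over documents and a function of the cluster mean.

*Proof of Theorem 3.* For $k=n$ we have $b_{xw}=f_{xw}$, $\sum_w\ell_w\le n$ and $\ell_w/p_w\le n$. In this proof $\lambda=\log(n/\varepsilon)$.

If $V(S)=0$, the documents of $S$ coincide and both losses vanish. Otherwise put $s=|S|$, and choose $y\in S$ with $\sum_{x\in S}d_{xy}\le2V(S)$. Let $v$ be the least number of the form $2^j\max_{x\in S}d_{xy}$, with integer $j\ge0$, that is at least $\sum_{x\in S}d_{xy}$. Then $0<v\le4V(S)\le4L(S)$.

We call $(y,s,v)$ the *type* of $S$. There are at most $n^5$ types. Fix one, consider only documents with $d_{xy}\le v$, and put
$$m_w=a_{yw}+\frac{\varepsilon\ell_wv}{n^2},\qquad e_{xw}=f_{xw}-\sqrt{m_w},\qquad\omega_x=d_{xy}+\frac vs .$$
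By (4),
$$e_{xw}^2\le2\ell_w\omega_x,\qquad\sum_we_{xw}^2\le2\omega_x,\qquad a_{xw}\le\frac{2n^2}\varepsilon m_w .\tag{15}$$
Moreover, $\sum_{x\in S}\omega_x\le2v$ for every $S$ of this type. By (1),
$$L_w(S)=\sum_{x\in S}D(a_{xw},m_w)-s\,D\big(\mu_w(S),m_w\big).\tag{16}$$

**Truncation.** Let $J_w$ be the interval of all $\mu$ with
$$\frac{m_w}{2s}\le\mu\le\frac{2n^2m_w}\varepsilon,\qquad|\sqrt\mu-\sqrt{m_w}|\le2\sqrt{\ell_wv/s}.$$
Let $\phi_w(\mu)=D(\mu',m_w)$, where $\mu'$ is the point of $J_w$ nearest to $\mu$. Then $\phi_w(m_w)=0$, and $\phi_w$ is Lipschitz with constant
$$M_w=\max_{\mu\in J_w}|\log(\mu/m_w)|\lesssim\lambda\min\Big\{1,\sqrt{\ell_wv/(sm_w)}\Big\}.$$
For the second entry of the minimum, note that $|\log(\mu/m_w)|\lesssim\lambda|\sqrt{\mu/m_w}-1|$ on $J_w$.

By (15) and the triangle inequality, $\mu_w(S)\in J_w$ unless $\mu_w(S)<m_w/(2s)$. In that case $\mu_w(S)\ge a_{yw}/s$ forces $m_w<2\varepsilon\ell_wv/n^2$. Replacing $D(\mu_w(S),m_w)$ by $\phi_w(\mu_w(S))$ then changes (16) by at most $sm_w\le2\varepsilon\ell_wv/n$. The total change is at most $2\varepsilon v$, both in $L(S)$ and in $\hat L(S)$.

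**A common estimate.** Let $G_{xw}$ be either $D(a_{xw},m_w)$ or $M_w(a_{xw}-m_w)$. We use (2) in the first case and $|a_{xw}-m_w|\le|e_{xw}|(2\sqrt{m_w}+|e_{xw}|)$ in the second. Together with (15), both give $|G_{xw}|\lesssim\lambda|e_{xw}|\sqrt{\ell_w\omega_x}$. Hence
$$|\hat G_{xi}|\lesssim\frac{\lambda n}r\,\omega_x,\qquad\sum_i\mathbb E\,\hat G_{xi}^2\lesssim\frac{\lambda^2n}r\,\omega_x^2 .\tag{17}$$
Put $E=\varepsilon^2r/(\lambda^2n)$, so that $E\ge C\log n$.

**The sum over documents.** Take the first choice of $G$. By (17) and Bernstein's inequality, $|\hat G_x-G_x|\le\varepsilon\omega_x$ for all $x$, except with probability $2ne^{-cE}$. The first term of (16), summed over the words, then has error at most $2\varepsilon v$.

**The cluster mean.** Let $Z$ be the maximum, over all $S$ of the given type, of $s$ times the sampling error of $\sum_w\phi_w(\mu_w(S))$, taken with a fixed sign. We use the contraction principle [13]. If the $\varphi_i$ are $1$-Lipschitz with $\varphi_i(0)=0$, and $\Phi$ is convex and increasing, then for any bounded set $U\subset\mathbb R^r$,
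$$\mathbb E\,\Phi\Big(\sup_{u\in U}\sum_i\sigma_i\varphi_i(u_i)\Big)\le\mathbb E\,\Phi\Big(\sup_{u\in U}\sum_i\sigma_iu_i\Big).$$
After symmetrization, it replaces $s\phi_w(\mu_w(S))$ by $sM_w(\mu_w(S)-m_w)=\sum_{x\in S}G_{xw}$, with the second choice of $G$. Thus
$$\mathbb Ee^{\beta Z}\le\mathbb E\exp\Big(2\beta\max_S\sum_{x\in S}\sum_i\sigma_i\hat G_{xi}\Big)\le\sum_x\mathbb E\exp\Big(\frac{4\beta v}{\omega_x}\Big|\sum_i\sigma_i\hat G_{xi}\Big|\Big).$$
Take $\beta=c_0E/(\varepsilon v)$, where $c_0$ is a small constant. By (17), the independent symmetric variables $4\beta v\sigma_i\hat G_{xi}/\omega_x$ are bounded by $1$, and their total variance is $O(c_0^2E)$. Therefore
$$\Pr(Z>\varepsilon v)\le2n\exp\big(O(c_0^2E)-c_0E\big)\le2ne^{-c_0E/2}.$$

A union bound over the types and signs shows that, with probability $0.9$, every $S$ satisfies $|\hat L(S)-L(S)|\le7\varepsilon v\le28\varepsilon L(S)$. Rescaling $\varepsilon$ completes the proof. ∎

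## IV. Comparison of the selection methods

### A. A hard test corpus

The lower bound applies to every method, however it chooses, weights or transforms the selected words. We assume only that documents which agree on all selected words are placed in the same cluster.

**Theorem 6.** Let $2\le k\le n/2$ and $\alpha\ge1$. There are a number $K\gtrsim\min\{n,kn^{1/\alpha}\}$ and a corpus of $n$ documents with the following property. For any set of $r<K/\log n$ words, every partition that keeps together the documents agreeing on these words has loss greater than $\alpha L^*$.

*Proof.* Put
$$s=\max\Big\{1,\min\Big\{\Big\lfloor\frac{n^{1/\alpha}}{17}\Big\rfloor,\Big\lfloor\frac n{2(k-1)}\Big\rfloor\Big\}\Big\},\qquad K=(k-1)s\le\frac n2 .$$
The dictionary has $K$ common words and $K$ private words. There are $n-K$ identical *ordinary* documents, which contain each common word once. There are also $K$ *special* documents. The $j$-th of them is an ordinary document in which the $j$-th common word is replaced by the $j$-th private word. All nonzero frequencies equal $1/K$.

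Put the ordinary documents into one cluster, and divide the special ones into $k-1$ groups of size $s$. If $s=1$, the loss is zero. Otherwise each private word costs $(\log s)/K$, and each common word costs $\frac{s-1}K\log\frac s{s-1}\le\frac1K$. So for $s\ge2$,
$$\alpha L^*\le\alpha\log(es)\le\log(n/6).$$

Each word distinguishes exactly one special document from the ordinary ones. At least $K-r$ special documents therefore agree with the ordinary ones on the selected words. They lie in a cluster of size at least $n/2$, where each of their private words costs at least $\log(n/2)/K$. The loss is thus at least
$$\Big(1-\frac rK\Big)\log\frac n2>\Big(1-\frac1{\log n}\Big)\log\frac n2>\max\Big\{0,\log\frac n6\Big\}.$$
This exceeds $\alpha L^*$ in both cases. ∎

For every selection, some optimal $k$-partition of $\hat L$ keeps identical rows together. Indeed, start from any optimal one and assign each document to its nearest cluster mean, breaking ties by a fixed order. By (1) the loss does not increase. Hence Theorem 6 gives the lower bound of Theorem 1.

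### B. The guarantees

Table I lists the factors obtained when the reduced problem is solved optimally.

| Method | Objective | Words | Factor |
|---|---|---|---|
| WSR, DSR [1] | $F_1$ on Reuters news | about 350 for DSR | no guarantee |
| Boutsidis et al. [5] | $k$-means | $O(k\log k/\varepsilon^2)$ | $3+\varepsilon$ |
| Cohen et al. [6] | $k$-means | $O(k/\varepsilon^2)$ | $1+\varepsilon$ |
| [6] applied to $F$, with (3) | information loss | $O(k)$ | $O(\log n)$ |
| WWR, Theorems 1 and 2 | information loss | $O(kn^{1/\alpha}\log^5n)$ | $\alpha$ |
| WWR, Theorem 3 | information loss, all clusters | $O(n\varepsilon^{-2}\log^3(n/\varepsilon))$ | $1+\varepsilon$ |
| Any method, Theorem 6 | information loss | $\Omega(\min\{n,kn^{1/\alpha}\}/\log n)$ needed | $\alpha$ |

*Table I. Number of selected words and approximation factor.*

The fourth line is the earlier guarantee that is directly comparable with ours. It lies at one end of the trade-off, $\alpha\approx\log n$. For any constant factor, a plain union bound over the $k^n$ partitions would require about $kn$ words. Theorem 2 reduces this to about $k\sqrt n$ words for a factor of two and $kn^{1/3}$ for a factor of three.

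Abdullah et al. [14] preserve pairwise Jensen–Shannon distances in $O(\varepsilon^{-2}\log n)$ dimensions. This does not conflict with Theorem 6. Their coordinates are not words, and pairwise distances do not determine the loss of a large cluster.

## V. Conclusions

Unsupervised resampling can reduce any dictionary with a guaranteed bound on the information loss, and its number of words is optimal in the worst case up to logarithmic factors. The answer differs from the one for $k$-means, where the number of features does not depend on $n$. For the information bottleneck every constant factor requires a power of $n$, and Theorem 1 identifies the exponent as $1/\alpha$.

The cause is the rare words. Their contribution grows with the logarithm of the cluster size, whereas about $kR$ sampled words reproduce only what is visible in subsamples of $R$ documents. The ratio $\log n/\log R$ is the resulting approximation factor. When frequency ratios are bounded, the power of $n$ disappears.

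Our guarantees concern the information loss, and they do not imply better $F_1$ values against human labels. They use weighted words without renormalizing the documents, and the factor $\gamma$ of the subsequent clustering algorithm multiplies the bound. We have not optimized the constants or the powers of $\log n$. Whether WWR also improves on WSR and DSR for the Reuters data remains to be tested.

## References

[1] D. Volk and M. G. Stepanov, *Resampling methods for document clustering*, arXiv:cond-mat/0109006 (2001).

[2] N. Slonim and N. Tishby, *Agglomerative information bottleneck*, NIPS 1999.

[3] D. M. Witten and R. Tibshirani, *A framework for feature selection in clustering*, J. Amer. Statist. Assoc. **105**, 713 (2010).

[4] E. Costa, I. Papatsouma and A. Markos, *Sparse clustering via the Deterministic Information Bottleneck algorithm*, arXiv:2601.20628 (2026).

[5] C. Boutsidis, M. W. Mahoney and P. Drineas, *Unsupervised feature selection for the k-means clustering problem*, NIPS 2009.

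[6] M. B. Cohen, S. Elder, C. Musco, C. Musco and M. Persu, *Dimensionality reduction for k-means clustering and low rank approximation*, STOC 2015; arXiv:1410.6801.

[7] K. Chaudhuri and A. McGregor, *Finding metric structure in information theoretic clustering*, COLT 2008.

[8] A. Bristiel and P. Caputo, *Entropy inequalities for random walks and permutations*, arXiv:2109.06009, Theorem 1.1.

[9] T. Liang, A. Rakhlin and K. Sridharan, *Learning with square loss: localization through offset Rademacher complexity*, COLT 2015.

[10] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996); S. G. Bobkov and F. Götze, J. Funct. Anal. **163**, 1 (1999).

[11] R. A. Vitale, *The Wills functional and Gaussian processes*, Ann. Probab. **24**, 2172 (1996).

[12] A. Jambulapati, J. R. Lee, Y. P. Liu and A. Sidford, *Sparsifying sums of norms*, arXiv:2305.09049; *Sparsifying generalized linear models*, arXiv:2311.18145.

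[13] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991), Theorem 4.12 and the one-sided form established in its proof.

[14] A. Abdullah, R. Kumar, A. McGregor, S. Vassilvitskii and S. Venkatasubramanian, *Sketching, embedding, and dimensionality reduction for information spaces*, arXiv:1503.05225.
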